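\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\def\Spec{{\rm Spec}\,}
\def\Res{{\rm Res}}
\def\dist{{\rm dist}}
\def\defect{{\rm def}}
\def\Z{\mathbb{Z}}
\def\kk{\overline{k}}

\begin{document}
\title{Connected components of non-closed affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For an unramified group we prove that $X_\mu(b)$ and $X_{\preceq\mu}(b)$ have the same set of connected components for every $b$ if and only if $\langle\alpha,\mu\rangle\leq 1$ for all simple roots $\alpha$. For groups of type $A_1$ we compute the set of connected components of $X_\mu(b)$ for all $\mu$ and $b$. In contrast to the case of irreducible components, the number of orbits on this set is not a piecewise quasi-polynomial function of $\mu$ and $b$.
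\end{abstract}
\maketitle

\section{Introduction}
Fix a finite field $k$ with algebraic closure $\kk$, put $F=k((t))$ and $L=\kk((t))$, and write $\sigma$ for the Frobenius of $L/F$. Let $G$ be a connected reductive group over $k$, not necessarily split, with a maximal torus and a Borel subgroup $T\subseteq B$ over $k$. Roots and coweights are taken over $\kk$. Put $K=G(\mathcal O_L)$. To $b\in G(L)$ and a dominant coweight $\mu$ one attaches the affine Deligne-Lusztig variety and its closed version
\[
X_\mu(b)=\{g\in G(L)/K\mid g^{-1}b\sigma(g)\in Kt^\mu K\},\qquad
X_{\preceq\mu}(b)=\bigcup_{\mu'\preceq\mu}X_{\mu'}(b).
\]
We always suppose that they are nonempty. The group $J=\{g\in G(L)\mid g^{-1}b\sigma(g)=b\}$ acts on both.

The set $\pi_0(X_{\preceq\mu}(b))$ was computed by Viehmann \cite{V1} for split $G$, by Chen, Kisin and Viehmann \cite{CKV} for minuscule $\mu$, and by Nie \cite{N1} in general. For parahoric level in mixed characteristic see Gleason, Lim and Xu \cite{GLX}. If $(\mu,b)$ is Hodge-Newton irreducible, the Kottwitz map $\kappa$ identifies this set with a coset of $\pi_1(G)^\sigma$.

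These results apply to $X_\mu(b)$ itself when it is closed, as for minuscule $\mu$. Two examples in \cite{V1}, Section 3 show that $X_\mu(b)$ can have more connected components than $X_{\preceq\mu}(b)$, and that $J$ can have several orbits on them. Our first result says for which $\mu$ the description of the closed case remains valid. We say that $\mu$ \emph{has no gaps} if $\langle\alpha,\mu\rangle\leq1$ for every simple root $\alpha$. For $GL_n$ this means that the entries of $\mu$ fill an interval of integers.

\begin{thm}\label{thmgap}
Consider the map $\pi_0(X_\mu(b))\rightarrow\pi_0(X_{\preceq\mu}(b))$.
\begin{enumerate}
\item If $\mu$ has no gaps, it is bijective for every $b$.
\item If $\langle\alpha,\mu\rangle\geq2$ for a simple root $\alpha$, it is not injective for $b=t^{\mu-\alpha^\vee}$.
\end{enumerate}
\end{thm}

For groups of type $A_1$ we treat all coweights. Passing to the simple factors of the adjoint group, we may assume $G=\Res_{k'/k}PGL_2$. Let $f=[k':k]$, and identify $G(L)$ with $PGL_2(L)^f$ so that $\sigma(g_1,\dotsc,g_f)=(\sigma g_2,\dotsc,\sigma g_f,\sigma g_1)$. Then $\mu\in\mathbb N^f$. Assume $\mu\neq0$, let $r_1,\dotsc,r_d$ be its non-zero entries in this order, and let $n=\sum r_i$. The semilinear map $\phi=b_1\sigma b_2\sigma\dotsm b_f\sigma$ defines an isocrystal of rank two up to twist. Let $s$ be the difference of its slopes, except that we put $s=1$ if $b$ is superbasic. Then $0\leq s\leq n$ and $s\equiv n \pmod 2$. Let
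\[
A=\Bigl\{a\in\Z^d\Bigm| 0\leq a_i\leq r_i,\ \sum a_i=\tfrac{n+s}2\Bigr\}.
\]
The indices of $a$ and $r$ are read modulo $d$. For $a\in A$ define $(m_i)_{i\in\Z}$, up to an additive constant, by
\begin{equation}\label{glm}
m_{i+1}-m_i=a_i+a_{i+1}-r_{i+1}.
\end{equation}
Let $i<j<i+d$. A \emph{move of type $(i,j)$} increases $a_i$ by $1$ and decreases $a_j$ by $1$. It is permitted if the result lies in $A$ and
\begin{equation}\label{glmove}
m_i=m_j\leq m_l\qquad\text{for all }i<l<j.
\end{equation}
There is one exception. For superbasic $b$ the move is forbidden if
\begin{equation}\label{glforb}
a_j\geq2\quad\text{and}\quad m_l\geq m_j+2\quad\text{for all }j<l<i+d.
\end{equation}
Let $\sim$ be the equivalence relation on $A$ generated by the permitted moves.

\begin{thm}\label{thmA1}
For $G=\Res_{k'/k}PGL_2$ and all $\mu\neq0$ and $b$ there is a natural bijection $J\backslash\pi_0(X_\mu(b))\cong A/\!\sim$.
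\end{thm}

The stabilizers are given in Proposition \ref{propstab}, so that $\pi_0(X_\mu(b))$ is determined as a $J$-set.

By the conjecture of Chen and Zhu, proved in \cite{N2} and \cite{ZZ}, the number of $J$-orbits of \emph{irreducible} components of $X_\mu(b)$ is a weight multiplicity for the dual group. Weight and branching multiplicities are piecewise quasi-polynomial: the parameter space is a finite union of rational polyhedra on each of which they are given by a polynomial with periodic coefficients. The next theorem excludes a formula of this kind for connected components.

\begin{thm}\label{thmgcd}
Let $G=\Res_{k'/k}PGL_2$ with $[k':k]=4$. Let $u,v\geq1$, let $b$ have slope difference $u+v$, and let $\mu=(r_1,\dotsc,r_4)$ satisfy
\[
r_1\geq u+v,\quad r_2\geq r_1+2v,\quad r_3\geq r_2+2u,\quad r_1-r_2+r_3-r_4=u-v.
\]
\begin{enumerate}
\item Exactly $2\gcd(u,v)^2$ connected components of $X_\mu(b)$ are not quasi-compact. They form $\gcd(u,v)$ orbits under $J$.
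\item The cardinality of $J\backslash\pi_0(X_\mu(b))$ is the sum of $\gcd(u,v)$ and a piecewise quasi-polynomial in $(r_1,r_2,r_3,u,v)$. It is not piecewise quasi-polynomial.
\end{enumerate}
\end{thm}

For comparison, $X_{\preceq\mu}(b)$ has two connected components for all these data. We do not obtain a description of $\pi_0(X_\mu(b))$ for coweights with gaps outside type $A_1$, and we do not prove an analogue of Theorem \ref{thmgcd} for split groups.

The proof of Theorem \ref{thmgap} (1) rests on purity of the Newton stratification, which is used in \cite{dJO} and \cite{V3} to compute dimensions. We combine it with Grothendieck's connectedness theorem. For Theorem \ref{thmA1} we embed $X_\mu(b)$ into a variety of walks in the Bruhat-Tits tree. The components of this variety are local analogues of the cycles that Tian and Xiao \cite{TX} attach to periodic semi-meanders. Our task is to decide which of their intersections matter in $X_\mu(b)$. For $GL_2$ itself, explicit descriptions are well known, compare \cite{Iv}.

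All assertions are topological, so we pass to perfections whenever this is convenient.

\section{Comparison with the closed variety}
\subsection{Notation and results on Newton strata}
Let $B(G,\mu)$ be the set of $\sigma$-conjugacy classes $x\preceq[t^\mu]$, and let $\nu_x$ be the Newton point of $x$. Let the $\omega_j$ be the sums over the $\sigma$-orbits of fundamental weights, let $\rho=\sum\omega_j$, and put $c_j(x)=\langle\omega_j,\mu-\nu_x\rangle$. We call $j$ a \emph{break} of $x$ if the simple roots in the $j$th orbit are positive on $\nu_x$. In this case $c_j(x)\in\Z$, see \cite{Ch}. As inverse Cartan matrices have non-negative entries,
\begin{equation}\label{glorder}
x\preceq y\iff c_j(x)\geq c_j(y)\text{ for all breaks $j$ of }x.
\end{equation}
Every maximal chain from $x$ to $[t^\mu]$ has length
\begin{equation}\label{gllength}
\ell(x)=\sum_j\lceil c_j(x)\rceil=\langle\rho,\mu-\nu_x\rangle+\tfrac12\defect(x),
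\end{equation}
where $\defect$ is the defect. This is due to Chai, Kottwitz and Hamacher, see \cite{Ch}, Theorem 7.4, \cite{Ko}, and \cite{Ha2}, Section 3.

Let $\mathcal S$ be the closure of $Kt^\mu K$ in the loop group $LG$. Choose a principal congruence subgroup $K'\subsetneq K$ such that the class of $g\in\mathcal S$ only depends on $gK'$ (see \cite{He}), and let $S=\mathcal S/K'$. This variety is smooth over a Schubert variety. It is unibranch, because Demazure resolutions have connected fibers. Let $S_{\mu'}\subseteq S$ be the image of $Kt^{\mu'}K$, and let $N_x\subseteq N_{\preceq x}\subseteq S$ be the Newton stratum and the closed Newton stratum of $x$. The former is open in the latter.

If $X_{\mu'}(b)$ is nonempty, its dimension is $\langle\rho,\mu'-\nu_b\rangle-\frac12\defect(b)$ by \cite{GHKR}, \cite{V2}, \cite{Ha1}. By \cite{He}, Theorem 2.23, the dimension of $N_b\cap S_{\mu'}$ exceeds this number by $\langle2\rho,\nu_b\rangle+\dim K/K'$. Thus
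\begin{equation}\label{gldim}
\dim(N_b\cap S_{\mu'})=\dim S-\ell(b)-\langle\rho,\mu-\mu'\rangle.
\end{equation}

We use purity in the following form (\cite{V3}, after Vasiu \cite{Vas}). Let $Y$ be an integral $\kk$-variety and $g\in LGL_h(Y)$, and fix a break point of the generic Newton polygon. Then the open subset on which the Newton polygon passes through this point is affine over $Y$.

\begin{lemma}\label{lemaffine}
Let $x\prec y$ be neighbours in $B(G,\mu)$. Then $N_{\preceq y}\setminus N_{\preceq x}$ is affine over $N_{\preceq y}$.
\end{lemma}
\begin{proof}
By (\ref{glorder}) there is a break $j$ of $y$ with $c_j(y)<c_j(x)$. Since $c_j(y)\in\Z$ and $\ell(x)=\ell(y)+1$, we get $\lceil c_j(x)\rceil=c_j(y)+1$ and $\lceil c_i(x)\rceil=\lceil c_i(y)\rceil$ for $i\neq j$. Let $z\preceq y$. If $c_j(z)>c_j(y)$, then $\lceil c_i(z)\rceil\geq\lceil c_i(x)\rceil$ for all $i$, and (\ref{glorder}) gives $z\preceq x$. So the open set in question is defined by $c_j(z)=c_j(y)$. For such $z$ the coroots of the $j$th orbit do not occur in $\nu_y-\nu_z$, hence $j$ is a break of $z$.

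Let $V$ be a Weyl module of $G$ over $k$ with highest weight $e\omega_j$ for some $e>0$. The largest slope of $z$ on $V$ is $e\langle\omega_j,\nu_z\rangle$, and it has multiplicity one if $j$ is a break of $z$. As $\mathcal S\rightarrow S$ has local sections, purity for $GL(V)$ proves the assertion over each irreducible component of $N_{\preceq y}$. This suffices by Chevalley's theorem on affineness.
\end{proof}

\subsection{Proof of Theorem \ref{thmgap} (1)}
We first work on the Newton stratum.

\begin{prop}\label{proplocal}
Assume that $\mu$ has no gaps. Let $R$ be the complete local ring of $S$ at a closed point of $N_b$. Then the inverse image of $N_b\cap S_\mu$ in $\Spec R$ is nonempty and connected.
\end{prop}
\begin{proof}
Let $\ell=\ell(b)$. A maximal chain from $[t^\mu]$ to $[b]$ gives closed subsets $\Spec R=Z_0\supseteq\dotsb\supseteq Z_\ell$, where $Z_\ell$ is the inverse image of $N_b$. By Lemma \ref{lemaffine} each $Z_{i-1}\setminus Z_i$ is affine. Hence $H^p_{Z_i}(M)=0$ for $p\geq2$ and every module $M$ supported on $Z_{i-1}$. The spectral sequence $H^p_{Z_i}(H^{p'}_{Z_{i-1}}(R))\Rightarrow H^{p+p'}_{Z_i}(R)$ shows by induction that $H^p_{Z_\ell}(R)=0$ for $p>\ell$.

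Since $S$ is unibranch, $\Spec R$ is irreducible. The cohomological form of Grothendieck's connectedness theorem (\cite{Var}, Theorem 1.6) now says that $Z_\ell$ remains nonempty and connected after removing any closed subset of dimension less than $\dim R-\ell-1$.

As $\mu$ has no gaps, $\mu-\alpha^\vee$ is not dominant for any simple root $\alpha$. So $\langle\rho,\mu-\mu'\rangle\geq2$ for all dominant $\mu'\prec\mu$. By (\ref{gldim}) the complement of $S_\mu$ in $Z_\ell$ is empty or of dimension at most $\dim R-\ell-2$.
\end{proof}

Let $\Lambda=\Z/l\Z$ for a prime $l$ invertible in $k$. For a quasi-compact open immersion $\iota:Y'\rightarrow Y$ consider the condition
\begin{equation}\label{glstar}
\Lambda\rightarrow\iota_*\Lambda\ \text{ is an isomorphism of \'etale sheaves on }Y.
\end{equation}
The sheaf $\iota_*\Lambda$ is compatible with perfection, with smooth base change, and with limits along affine transition maps. So (\ref{glstar}) holds if and only if it holds after pullback to a torsor under $K$ or $K'$, or to a pro-\'etale torsor under a locally profinite group.

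By Proposition \ref{proplocal} and constructibility, (\ref{glstar}) holds for $N_b\cap S_\mu\subseteq N_b$. Let $\mathcal N_b$ and $\widetilde X$ be the perfections of the inverse images of $N_b$ and $X_{\preceq\mu}(b)$ in $LG$. Consider
\[
X_{\preceq\mu}(b)\longleftarrow\widetilde X\longrightarrow\mathcal N_b\longrightarrow N_b,
\]
where the middle map is $g\mapsto g^{-1}b\sigma(g)$. The outer maps are torsors under $K$ and $K'$. The middle one is a pro-\'etale $J$-torsor, because on perfect schemes the stratum of $[b]$ in the stack of $G$-isocrystals is the classifying stack of $J$ (\cite{FS}, Theorem I.2.1). The sets $X_\mu(b)$ and $N_b\cap S_\mu$ have the same inverse image in $\widetilde X$. Hence (\ref{glstar}) holds for $X_\mu(b)\subseteq X_{\preceq\mu}(b)$. Taking global sections, the assertion follows.\qed

\subsection{Proof of Theorem \ref{thmgap} (2)}
The coweight $\mu'=\mu-\alpha^\vee$ is dominant, and the Newton point $\nu$ of $b=t^{\mu'}$ is its $\sigma$-average. The variety $X_{\preceq\mu}(b)$ has dimension $1$, and the base point $1$ lies in $X_{\mu'}(b)$. We find two connected components of $X_\mu(b)$ whose closures contain $1$.

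Let $M$ be the standard Levi subgroup whose simple roots are the $\sigma$-conjugates of $\alpha$ and those orthogonal to $\nu$. It contains the centralizer of $\nu$, and $\kappa_M(b)=\mu$. By the Hodge-Newton decomposition (\cite{CKV}, Section 2.5) we may replace $G$ by $M$. Let $\gamma$ be a simple root of $M$ which is not conjugate to $\alpha$. Then $0=\langle\gamma,\mu'\rangle=\langle\gamma,\mu\rangle-\langle\gamma,\alpha^\vee\rangle$, so both terms vanish. These roots therefore form a direct factor of the adjoint group on which $\mu$ and $b$ are trivial. Passing to the adjoint group does not change the parts of our varieties in the neutral component of $G(L)/K$. Thus we may assume that $G$ is adjoint and that $\sigma$ is transitive on the simple roots. Then $\nu$ is zero or regular.

{\bf Case 1.} $\nu=0$.

Here $\mu=\alpha^\vee$ is dominant, so $G$ is of type $A_1$ and $b=1$. In the language of Section \ref{secwalk}, $X_\mu(b)$ is the set of vertices $x$ with $\dist(x,\phi x)=2$. The midpoint of $x$ and $\phi x$ is fixed by $\phi$, hence is a locally constant function of $x$. Each $\phi$-fixed neighbour of the base point occurs as its value, on a connected component whose closure contains $1$.

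{\bf Case 2.} $\nu$ is regular.

Let $U^\pm$ be the unipotent radicals of $B$ and its opposite. For $\eta\in X_*(T)$ let $C^\pm_\eta=X_{\preceq\mu}(b)\cap t^\eta U^\pm(L)K/K$ and $\lambda=\mu'+\sigma\eta-\eta$. A point $t^\eta g$ with $g\in U^\pm(L)$ lies in $C_\eta^\pm$ if and only if $g^{-1}t^\lambda\sigma(g)\in\mathcal S$. As $\nu$ is regular, ${\rm Ad}(t^\lambda)\circ\sigma$ or its inverse is contracting on $LU^\pm$. So $g\mapsto g^{-1}t^\lambda\sigma(g)$ is an isomorphism from the perfection of $LU^\pm$ to that of $LU^\pm t^\lambda$, the inverse being given by a convergent product.

Assume $C^\pm_\eta\neq\emptyset$. Then the dominant conjugate of $\lambda$ is $\preceq\mu$, and $\langle\rho,\mu-\lambda\rangle=1$. Hence $\lambda=\mu-\beta^\vee$ for a simple root $\beta$ with $\langle\beta,\mu\rangle>0$. The corresponding Mirkovi\'c-Vilonen intersection for $U^-$ is an affine line (compare \cite{MV}), namely
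\[
U^-(L)t^\lambda\cap\mathcal S=t^\lambda\, U_{-\beta}(t^{-1}\kk)\,U^-(\mathcal O_L).
\]
By transposition, $U^+(L)t^\lambda\cap\mathcal S=U^+(\mathcal O_L)U_\beta(t^{-1}\kk)t^\lambda$. Both sets meet $Kt^\mu K$. It follows that $C_\eta^\pm$ is irreducible, that it meets $X_\mu(b)$, and that any two of its points are joined by a morphism from the perfect affine line. As its dimension is at most $1$, its closure contains at most one further point.

If $C^-_\eta$ is not closed, let $C^-_{\pi(\eta)}$ be the piece containing this point. Then $\pi(\eta)-\eta$ is a non-zero sum of positive coroots. The sets $C_0^+$ and $C_0^-$ are curves which meet only in $1$. Thus the generic point of $C_0^+$ lies in some $C^-_{\eta_1}$ with $\eta_1\neq0$, and $\pi(\eta_1)=0$.

Let $Y$ be the union of the $C^-_\eta$ such that $\pi^i(\eta)=\eta_1$ for some $i\geq0$. It is disjoint from $C_0^-$. The family of all $C_\eta^-$ is locally finite, so both $Y\cup\{1\}$ and the complement of $Y$ are closed. Therefore $Y\cap X_\mu(b)$ is open and closed in $X_\mu(b)$. It contains the generic point of $C_0^+$, but not that of $C_0^-$.\qed

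\section{Groups of type $A_1$}
\subsection{Walks and height functions}\label{secwalk}
We use the notation of Theorem \ref{thmA1}. The points of the affine Grassmannian of $PGL_2$ are the vertices of the Bruhat-Tits tree $\mathcal T$ over $L$, and the neighbours of a vertex form a projective line. The map $\phi$ acts on $\mathcal T$, and the minimum of $\dist(x,\phi x)$ on vertices is $s$. Let $\mathcal M$ be the set where it is attained. There are three cases.
\begin{itemize}
\item If $b$ is not basic, $\mathcal M$ is a line which $\phi$ translates by $s$.
\item If $[b]=[1]$, then $\mathcal M$ is the tree of $PGL_2(k'((t)))$.
\item If $b$ is superbasic, $\mathcal M$ consists of two adjacent vertices exchanged by $\phi$.
\end{itemize}
In each case $J$ is transitive on $\mathcal M$, and bounded subsets of $\mathcal M$ are finite.

A \emph{walk} of period $n$ is a sequence $y=(y_j)_{j\in\Z}$ of vertices such that $y_j$ is adjacent to $y_{j+1}$ and $y_{j+n}=\phi y_j$. It \emph{turns} at $j$ if $y_{j-1}=y_{j+1}$. By \emph{step $j$} we mean the passage from position $j$ to position $j+1$. The \emph{marks} are the positions $p_i$ with $p_0=0$ and $p_i-p_{i-1}=r_i$, and $[p_{i-1},p_i]$ is the $i$th \emph{block}. Let $W$ be the variety of walks, and $W^\circ$ the open subset of those turning only at marks.

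Map $(g_1,\dotsc,g_f)\in X_\mu(b)$ to the vertices $g_1,\ b_1\sigma g_2,\ b_1\sigma b_2\sigma g_3,\dotsc,\phi g_1$. Their successive distances are the entries of $\mu$. Joining them by geodesics gives a bijection $X_\mu(b)\rightarrow W^\circ$. Its inverse is a base change of the proper map $W\rightarrow X_{\preceq\mu}(b)$ which forgets the unmarked positions. So it is a $J$-equivariant homeomorphism.

A \emph{height function} is a map $h:\Z\rightarrow\Z$ with $h(j+1)=h(j)\pm1$ and $h(j+n)=h(j)+s$, taken up to an additive constant. Read its up steps as opening and its down steps as closing brackets. Then every down step is \emph{matched} with an earlier up step, and $s$ up steps per period remain unmatched. Write $j^*$ for the partner of step $j$. Let $Z_h\subseteq W$ be the closed set of walks in which any two matched steps run through the same edge in opposite directions. Such a walk turns at each local maximum, or \emph{peak}, of $h$.

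Gluing matched steps produces a tree $\mathcal T_h$. Let $[j]$ be the vertex given by position $j$. The positions $j$ with $h(j)=\min_{i\geq j}h(i)$ give the \emph{spine} of $\mathcal T_h$. It is the line of unmatched steps if $s>0$, and a single vertex if $s=0$. Translation by $n$ acts on $\mathcal T_h$, freely outside the spine. Points of $Z_h$ are simplicial maps $\mathcal T_h\rightarrow\mathcal T$, sending edges to edges, which carry this translation to $\phi$.

Such a map sends the spine to $\mathcal M$, and is determined there by the image $c$ of one chosen vertex. The images of the remaining vertices can be chosen one orbit at a time, in order of increasing distance from the spine, each in a projective line. Hence
\[
Z_h=\coprod_{c\in\mathcal M}Z_{h,c},
\]
where the $Z_{h,c}$ are iterated $\mathbb P^1$-bundles which are permuted transitively by $J$. The family of all $Z_{h,c}$ is locally finite.

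\subsection{Flips}
Let $D$ be a down step and $E$ an up step of $h$ with $D<E<D+n$, such that the steps strictly between them are matched among themselves. Reversing the directions of $D$, $E$ and their translates gives the height function
\begin{equation}\label{glflip}
h'=h+2\ \text{ on }[D+1,E]+n\Z,\qquad h'=h\ \text{ elsewhere}.
\end{equation}
We say that $h$ and $h'$ differ by a \emph{flip}. The flip is \emph{exceptional} if $E^*=D+n$, which forces $s=0$. Then the matched pair $\{E,D+n\}$ is replaced by $\{D,E\}$. Otherwise the pairs $\{D^*,D\}$ and $\{E,E^*\}$ are replaced by $\{D,E\}$ and $\{D^*,E^*\}$, where $D^*$ becomes unmatched if $E$ was unmatched. The same happens to the translates, and all other pairs are unchanged. Consequently
\begin{equation}\label{glint}
Z_h\cap Z_{h'}=\{y\in Z_h\mid y_D=y_{E+1}\}.
\end{equation}

\begin{lemma}\label{lemdiamond}
For $y\in W$ the set $H(y)=\{h\mid y\in Z_h\}$ is nonempty, and any two of its elements are joined by flips inside $H(y)$. If $n\geq2$, each position at which $y$ turns is a peak of some $h\in H(y)$.
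\end{lemma}
\begin{proof}
We fix $\phi$ and use induction on $n$, as in Newman's diamond lemma. Suppose that $n\geq2$ and that $y$ turns at $j$. Deleting the steps $j-1$ and $j$ and their translates leaves a walk $y^{(j)}$ of period $n-2$, or a fixed vertex if $n=2$. In particular $n>s$.

If $n=s$, there is only one height function. It has no matched steps, and the lemma follows. Let $n>s$. Then $y$ turns somewhere, as otherwise $\phi$ would translate a geodesic line by $n$. If $n=2$, there are two height functions. They differ by a flip, and $y\in Z_h$ if and only if $y$ turns at the peaks of $h$.

Let $n\geq3$. If $y$ turns at $j$, let $H_j$ be the set of $h\in H(y)$ with a peak at $j$. Inserting a peak is a bijection $H(y^{(j)})\rightarrow H_j$ which takes flips to flips. By induction $H_j$ is nonempty and connected by flips. The $H_j$ cover $H(y)$, because every $h$ has a peak. It remains to join $H_j$ and $H_{j'}$ for $j'\not\equiv j\pmod n$.

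If $j'\not\equiv j\pm1$, then $y^{(j)}$ still turns at $j'$, and $H_j\cap H_{j'}\neq\emptyset$ by induction. If $j'=j+1$, the steps $j-1,j,j+1$ run through one edge. Both deletions replace them by a single step and yield the same walk $\bar y$. Choose an element of $H(\bar y)$, and let $\epsilon\in\{\uparrow,\downarrow\}$ be its direction on this step. Its lifts to $H_j$ and $H_{j+1}$ have the directions ${\uparrow}{\downarrow}\epsilon$ and $\epsilon{\uparrow}{\downarrow}$ on the three steps. They differ by a flip.
\end{proof}

We call $h$ \emph{admissible} if all its peaks are marks.

\begin{lemma}\label{lemgeneric}
\begin{enumerate}
\item $Z_h$ meets $W^\circ$ if and only if $h$ is admissible.
\item Let $h$ and $h'$ as in (\ref{glflip}) be admissible. Then $Z_h\cap Z_{h'}\cap W^\circ$ is empty if and only if $b$ is superbasic, $D^*+n=E+1$, and the position $E+1$ is not a mark.
\end{enumerate}
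\end{lemma}
\begin{proof}
The condition in (1) is clearly necessary. If $j$ is not a peak, then $[j-1]$ and $[j+1]$ are different neighbours of $[j]$ in $\mathcal T_h$, and we want their images to be different. Up to translation there are finitely many such pairs. Suppose that a pair contains a vertex outside the spine. When the last of the two images is chosen, the requirement reads $x\neq x_0$ for a given $x_0$, or $x\neq\phi^ix$ for some $i\neq0$. It excludes finitely many points of $\mathbb P^1(\kk)$. If both vertices lie on the spine, their images are different for non-basic $b$. For superbasic $b$ this case requires two consecutive unmatched steps, so $n=1$ and $j$ is a mark. This proves (1).

For (2) put $w=[D]$ and $w'=[E+1]$. They are neighbours of $w_0=[E]$, and $w$ is farther from the spine than $w_0$. By (\ref{glint}) we have to give $w$ and $w'$ the same image. If the flip is not exceptional, they lie in different orbits. We then treat $w'$ first and use its image for $w$. If the flip is exceptional, $w'$ is the translate of $w$ and $w_0$ is the spine. We then send $w$ to a $\phi$-fixed neighbour of the image of $w_0$. All other choices are free. As before we can separate all pairs $\{[j-1],[j+1]\}$, apart from translates of the following ones.

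The first is $\{w,w'\}$, or in the exceptional case any pair of translates of $w$. The edge $w_0w$ comes from the steps $D^*<D$, and the edge $w_0w'$ from $E$ and possibly $E^*>E$. So this pair only occurs if $E=D+1$ and $j\equiv E$. Then $j$ is a peak of $h'$, hence a mark, and the turn is allowed.

The second arises if $b$ is superbasic and $E$ is unmatched. Then $w'$ and $w''=[E-n]$ are the two neighbours of $w_0$ on the spine. They have the same image, hence so do $w''$ and $w$. The edge $w''w_0$ comes from the step $E-n$. Thus the pair $\{w'',w\}$ occurs precisely if $D^*=E-n+1$, and this equation itself implies that $E$ is unmatched. In this case every walk in $Z_h\cap Z_{h'}$ turns at $E+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA1}}
By the two lemmas, the sets $Z_{h,c}\cap W^\circ$ for admissible $h$ form a locally finite covering of $W^\circ$ by irreducible closed subsets. Hence $J\backslash\pi_0(W^\circ)$ is the set of admissible $h$ modulo the equivalence relation generated by $Z_h\cap Z_{h'}\cap W^\circ\neq\emptyset$. If $y$ lies in such an intersection, all elements of $H(y)$ are admissible. By Lemma \ref{lemdiamond} it therefore suffices to consider pairs which differ by a flip.

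A height function is admissible if and only if in each block all down steps precede all up steps. It is then determined by the numbers $a_i$ of up steps in the blocks, and this identifies the admissible height functions with $A$. The minima $m_i$ of $h$ on the blocks satisfy (\ref{glm}).

Consider a flip between admissible $h$ and $h'$, with $D$ in block $i$ and $E$ in block $j$. Then $i\leq j\leq i+d$. The flip increases $a_i$ and decreases $a_j$, and $h\neq h'$, so $i<j<i+d$. Admissibility of $h'$ means that $D$ is the last down step and $E$ the first up step of the respective block. The steps between them are matched among themselves if and only if (\ref{glmove}) holds. Conversely every move inside $A$ satisfying (\ref{glmove}) arises in this way.

Finally let $b$ be superbasic. The position $E+1$ is not a mark if and only if $a_j\geq2$. Then step $E+1$ goes up from height $m_j+1$, and step $D+n$ goes down to this height. They are matched if and only if $h\geq m_j+2$ on the blocks strictly between $j$ and $i+d$. So the exception in Lemma \ref{lemgeneric} (2) is (\ref{glforb}).\qed

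\medskip
If $b$ is not basic, identify $\mathcal M$ with $\Z$ so that $\phi$ is translation by $s$. To choose $c$ is then the same as to fix the additive constant in $h$, by the rule $h(j)=y_j$ on the spine. Let $J^0$ be the subgroup of $J$ preserving the types of vertices.

\begin{prop}\label{propstab}
\begin{enumerate}
\item If $b$ is not basic, then $\pi_0(X_\mu(b))$ is the set of pairs $(a,h(0))\in A\times\Z$ modulo permitted moves. Here a move of type $(i,j)$ with $1\leq i\leq d$ adds $2$ to $h(0)$ if $j>d$, and fixes $h(0)$ otherwise. The group $J$ acts through the translations of $\Z$.
\item If $b$ is superbasic, every connected component has stabilizer $J^0$.
\item If $[b]=[1]$, the connected component containing $Z_{h,c}\cap W^\circ$ has stabilizer $J^0$ if the class of $h$ contains two functions differing by an exceptional flip. Otherwise its stabilizer is the stabilizer $J_c$ of $c$.
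\end{enumerate}
\end{prop}
\begin{proof}
(1) The end point of an unmatched step of $h$ lies outside $[D+1,E]+n\Z$, and so on the spines of both $h$ and $h'$. Thus if $Z_{h,c}$ meets $Z_{h',c'}$, the normalized functions satisfy (\ref{glflip}). The marks in $[D+1,E]$ are $p_i,\dotsc,p_{j-1}$.

(2) Every stabilizer lies in $J^0$, and $J^0$ fixes both points of $\mathcal M$.

(3) The spine is given by the positions where $h$ is minimal. A non-exceptional flip leaves such a position untouched and so preserves $c$. An exceptional flip replaces $c$ by a neighbour $c'$, and $J_c$ and $J_{c'}$ generate $J^0$.
\end{proof}

\section{The number of connected components}
\subsection{Proof of Theorem \ref{thmgcd} (1)}
Let $g=\gcd(u,v)$. On $A$ we use the coordinates $x=m_2-m_1$, $y=m_3-m_2$ and $z=a_1$. Then $m_4-m_3=u-x$, $m_5-m_4=v-y$, and
\[
a=(z,\ \ r_2+x-z,\ \ r_3-r_2+y-x+z,\ \ r_1+v-y-z).
\]
For each of the twelve types of moves, (\ref{glmove}) says that $(x,y)$ lies on a certain line or ray, which we call its \emph{wall}. The move adds a fixed vector to $(x,y,z)$.
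\[
\begin{array}{c|l|c}
\text{type}&\text{wall}&\text{vector}\\ \hline
(1,2)&x=0&(0,-1,1)\\
(2,3)&y=0&(1,0,0)\\
(3,4)&x=u&(0,1,0)\\
(4,5)&y=v&(-1,0,-1)\\
(1,3)&x+y=0,\ x\geq0&(1,-1,1)\\
(2,4)&x-y=u,\ y\geq0&(1,1,0)\\
(3,5)&x+y=u+v,\ x\leq u&(-1,1,-1)\\
(4,6)&y-x=v,\ y\leq v&(-1,-1,0)\\
(1,4)&y=-u,\ x\geq u&(1,0,1)\\
(2,5)&x=u+v,\ y\geq v&(0,1,-1)\\
(3,6)&y=u+v,\ x\leq0&(-1,0,0)\\
(4,7)&x=-v,\ y\leq0&(0,-1,0)
\end{array}
\]
(The example was suggested by the scattering diagrams of \cite{GHKK} in type $D_4$. We use nothing from that theory.) Every move stays over its wall. By convexity, two elements of $A$ over one wall which differ by a multiple of its vector are equivalent.

Call a point on two different walls a \emph{node}. There are eight nodes, listed in the next table. They lie in the region $-v\leq x\leq u+v$, $-u\leq y\leq u+v$. By the assumptions on $r_2$ and $r_3$, the inequalities defining $A$ reduce over this region to
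\[
\max(0,x)\leq z\leq r_1+\min(0,v-y).
\]
Hence every element over a node is equivalent to one over $(0,0)$:
\[
\begin{array}{l|l|l|c}
\text{element}&\text{range of }z&\text{equivalent to}&\text{by type}\\ \hline
(0,0,z)&[0,r_1]&&\\
(u,0,z)&[u,r_1]&(0,0,z)&(2,3)\\
(-v,0,z)&[0,r_1]&(0,0,z)&(2,3)\\
(u,v,z)&[u,r_1]&(u,0,z)&(3,4)\\
(u,-u,z)&[u,r_1]&(u,0,z)&(3,4)\\
(u+v,v,z)&[u+v,r_1]&(u,0,z)&(2,4)\\
(0,v,z)&[0,r_1]&(-v,0,z)&(4,6)\\
(0,u+v,z)&[0,r_1-u]&(0,v,z+u)&(1,2)
\end{array}
\]
A chain of moves can change its type only over a node, and the coordinates of all nodes are divisible by $g$. So in a chain which begins and ends over nodes, the signed number of moves of each type is divisible by $g$. Such a chain changes $z$ by a multiple of $g$. By Proposition \ref{propstab} (1) it changes $h(0)$ by a multiple of $2g$.

On the other hand, whenever the two ends lie in $A$, we have the chains
\begin{align}
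(0,0,z)&\sim(u,-u,z+u)\sim(u,0,z+u)\sim(0,0,z+u),\label{glu}\\
(0,0,z+v)&\sim(0,v,z)\sim(-v,0,z)\sim(0,0,z),\label{glv}\\
(0,0,z+u)&\sim(u,0,z+u)\sim(u,v,z+u)\sim(0,v,z)\label{gluv}\\
&\sim(-v,0,z)\sim(0,0,z).\nonumber
\end{align}
They increase $h(0)$ by $0$, $2v$ and $2(u+v)$, respectively. For $0\leq z<u+v$, add $u$ by means of (\ref{glu}) if $z<v$, and subtract $v$ by means of (\ref{glv}) otherwise. This is addition of $u$ modulo $u+v$, as in the periodicity lemma of Fine and Wilf. Its cycles are the residue classes modulo $g$. Any larger $z$ is brought into this range by (\ref{glv}). Thus exactly $g$ classes contain an element over a node.

Each of these cycles uses (\ref{glv}) exactly $u/g$ times, so it increases $h(0)$ by $2uv/g$. The closed chain composed of (\ref{glu}) and (\ref{gluv}) increases $h(0)$ by $2(u+v)$. The greatest common divisor of these two numbers is $2g$. By Proposition \ref{propstab} (1), each of the $g$ classes corresponds to an orbit of $2g$ connected components. Each of these meets infinitely many members of the locally finite family $(Z_{h,c})$, and so is not quasi-compact.

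Any other class is a single element or a string of moves of one type. No closed chain in it changes $h(0)$. The corresponding connected components are finite unions of sets $Z_{h,c}\cap W^\circ$, hence quasi-compact.\qed

\subsection{Proof of Theorem \ref{thmgcd} (2)}
A class without elements over nodes is either an element over no wall, or consists of all elements of $A$ over one wall which differ from a given one by a multiple of its vector. So the lexicographically smallest elements of these classes are defined by a first-order formula over $(\Z,+,\leq)$ in $a$ and $(r_1,r_2,r_3,u,v)$. The counting function of such a family of finite sets is piecewise quasi-polynomial (\cite{Wo}). Together with (1) this proves the first assertion.

Suppose that $\gcd(u,v)$ were piecewise quasi-polynomial on our parameter set. Then for some $e\geq1$ it would agree with a polynomial on the intersection of $e\Z^5$ with a translate of a five-dimensional cone. The points of this set with $\gcd(u,v)=e$ have positive density, so the polynomial is constant. But the set also contains points of $2e\Z^5$, a contradiction.\qed

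\end{document}
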